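\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\mst}{\mathsf{t}}
\newcommand{\msc}{\mathsf{c}}
\newcommand{\msf}{\mathsf{f}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cp}{{\cup}}
\newcommand{\Ca}{{\cap}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

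\begin{document}
\setlength{\parskip}{0.6em}

\begin{center}
\Large{\textbf{Schur--Weyl duality of type $P$ at roots of unity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the degrees in which the periplectic $q$-Brauer algebra acts faithfully on tensor superspace, for every $q$ and over every field $\kk$ of characteristic not $2$. Let $e$ be the quantum characteristic, and let $\kappa=e/2$ if $e$ is even and $\kappa=e$ otherwise. The action on $\kk(n|n)^{\ot l}$ is faithful if and only if $l<\sum_{i=1}^{n+1}\min(i,\kappa)$. If $e$ is even or $e>2n$, this is also the exact range in which the algebra maps isomorphically onto the centralizer of $\mfU_q\mfp_n$.
\end{abstract}

\section*{Introduction}

Schur--Weyl duality for the periplectic Lie superalgebra $\mfp_n$ goes back to D. Moon \cite{Mo}. Over $\C$, the periplectic Brauer algebra maps onto the centralizer of $\mfp_n$ on $\C(n|n)^{\ot l}$ \cite{DLZ}, and K. Coulembier proved that this map is injective exactly when $l<\binom{n+2}{2}$ \cite[Theorem 8.3.1]{Co1}. S. Ahmed, D. Grantcharov and N. Guay constructed the quantized enveloping superalgebra $\mfU_q\mfp_n$ and the periplectic $q$-Brauer algebra $\mfB_{q,l}$. Their main theorem \cite[Theorem 5.5]{AGG} says that, over $\C(q)$, the map
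$$\psi_{n,l}:\mfB_{q,l}\longrightarrow \End_{\mfU_q\mfp_n}(V^{\ot l}),\qquad \dim V=(n|n),$$
is surjective, and that it is injective for $l\le n$. Further work on these algebras includes \cite{RS,Ba} and, for $q=1$ in positive characteristic, \cite{BCD,Co2}. For the symmetric group acting on a tensor superspace in characteristic $p$, the exact range of faithfulness was found in \cite{CEKO}. We know of no such result in type $P$.

In this paper $q$ is any nonzero element of a field of characteristic not $2$. Let $e\in\{2,3,\ldots,\infty\}$ be the least positive integer with $1+q^2+\cdots+q^{2e-2}=0$, and put
$$\kappa=\begin{cases}e/2&\text{if $e$ is even,}\\ e&\text{if $e$ is odd or infinite,}\end{cases}
\qquad\qquad d_n=\sum_{i=1}^{n+1}\min(i,\kappa).$$
Our main result, Theorem \ref{thm:inj}, is that \emph{$\psi_{n,l}$ is injective if and only if $l<d_n$}. For $\kappa>n$ this is Coulembier's bound. For $\kappa\le n$ the threshold is $d_n=\kappa(n+1)-\binom{\kappa}{2}$, which is linear in $n$. For instance, the classical periplectic Brauer algebra in characteristic $3$ acts faithfully exactly when $l<3n$. The range $l\le n$ of \cite{AGG} holds for every $q$, and it is optimal exactly when $q^2=-1$.

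We also prove that $\psi_{n,l}$ is surjective when $2l<\sum_{i=1}^{n+1}\min(2i,e)$. Hence, if $e$ is even or $e>2n$, it is an isomorphism if and only if $l<d_n$. If $e$ is even and at most $2n$, injectivity and surjectivity are equivalent. For odd $e\le 2n$ our surjectivity bound falls short of $d_n$, and the degrees in between remain open.

The proofs do not use specialization to $q=1$. The leading term of an invariant tensor is a highest weight vector for quantum $\mathfrak{gl}_{n|n}$, with respect to the butterfly Borel subalgebra of \cite{AGG}. This forces its weight to be a $\kappa$-strict partition, and we then construct invariants with the smallest such weights. Several ideas come from modular representation theory. The $p$-strict partitions play a similar role for $Q(n)$ in \cite{BKl}, Lemma \ref{lem:adm} is a form of the odd reflections used in \cite{BKu}, and the addition of letters in Proposition \ref{prop:min} is modelled on the branching arguments of \cite{Kl,Ku}. Lemma \ref{lem:JM} is a quantum counterpart of the vanishing of the fake Casimir element of \cite{BDE} on invariants.

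Section \ref{sec:alg} sets up the action over a field, and Section \ref{sec:sing} studies leading terms. Faithfulness is treated in Section \ref{sec:inj} and surjectivity in Section \ref{sec:surj}, which ends with a consequence for the periplectic $q$-Schur superalgebra.

\section{The periplectic $q$-Brauer algebra over a field}\label{sec:alg}

Fix a field $\kk$ of characteristic not $2$ and $q\in\kk^\times$, and set $\xi=q-q^{-1}$. The operators below are defined over the Laurent polynomial ring $\mcA=\Z[q^{\pm1}]$. Divisions are always carried out there, before specializing to $\kk$. Put $[m]=(q^{2m}-1)/\xi$ and $[m]!=[1]\cdots[m]$. Congruences are modulo $e$, and are equalities if $e=\infty$. Thus $[m]=[m']$ in $\kk$ if and only if $m\equiv m'$, and $2m\equiv0$ if and only if $\kappa\mid m$.

We rename the basis of $V=V_n=\kk(n|n)$ used in \cite{AGG} by setting $v_{2p-1}=e_{-(n+1-p)}$ and $v_{2p}=e_{n+1-p}$. The indices $1,\ldots,2n$ are called \emph{letters}, and $v_a$ has the parity of $a$. The letters $2p-1$ and $2p$ have \emph{level} $p$, and $a'$ denotes the other letter in the level of $a$. The operator $\mst=PS$ of \cite[\S5]{AGG} becomes
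\begin{equation}\label{eq:t}
\mst(v_a\ot v_b)=\gamma_{ab}\,v_b\ot v_a+\delta_{a>b}\,\xi\, v_a\ot v_b+\delta_{b,a'}(-1)^a\xi\sum_{c>a,a'}v_c\ot v_{c'} .
\end{equation}
Here $\gamma_{ab}=(-1)^{ab}$ if $a,b$ have different levels, $\gamma_{2p,2p}=\gamma_{2p,2p-1}=q$, and $\gamma_{2p-1,2p}=-\gamma_{2p-1,2p-1}=q^{-1}$. Note that $\gamma_{ab}\gamma_{ba}=1$ for $a\ne b$. We also have the odd maps
$$\Cp=\sum_av_a\ot v_{a'},\qquad \Ca(v_a\ot v_b)=(-1)^a\delta_{b,a'},$$
and we put $\msc=\Cp\Ca$. Tensor products of maps follow the Koszul sign rule.

Let $\mfB_{q,l}$ be the $\kk$-algebra with generators $\mst_i,\msc_i$ and the relations of \cite[Definition 5.1]{AGG}. Let $H_r$ be the Hecke algebra generated by $\mst_1,\ldots,\mst_{r-1}$, with the braid relations and $\mst_i^2=1+\xi\mst_i$. Let $\mcB$ be the strict monoidal supercategory generated by one object, an even morphism $\mst$ and odd morphisms $\Cp,\Ca$, subject to the Hecke algebra relations and
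$$(\Ca\ot1)(1\ot\Cp)=1=-(1\ot\Ca)(\Cp\ot1),\quad \mst\Cp=q\Cp,\quad \mst_1\mst_2(\Cp\ot1)=1\ot\Cp,\quad \Ca\Cp=0 .$$
The operators above satisfy these relations \cite[\S5]{AGG}, \cite[\S3]{RS}. We use the following consequence of the basis theorem for $\mcB$. It is due to Rui and Song \cite[\S4]{RS} if $q^2\neq1$. If $q^2=1$, replacing $\mst$ by $q\mst$ reduces it to the results of Kujawa and Tharp \cite{KT}.

\begin{theorem}\label{thm:basis}
We have $\mfB_{q,l}\cong\End_{\mcB}(l)$. The space $\Hom_{\mcB}(0,2l)$ equals $H_{2l}\Cp^{\ot l}$ and has dimension $(2l-1)!!$.
\end{theorem}

The \emph{content} of a monomial $v_{a_1}\ot\cdots\ot v_{a_r}$ is the sequence $\lambda\in\Z_{\ge0}^{2n}$ of the multiplicities of its letters. Its \emph{weight} is $(\lambda_{2p}-\lambda_{2p-1})_p$. Unit vectors are denoted $\ve_a$. For $w\in V^{\ot r}$ we write $w=\sum_aw_a\ot v_a$. Put $\beta_r=\mst_1\cdots\mst_r$. By \eqref{eq:t},
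$$\beta_r(w\ot v_b)=\sum_{c\ge b}v_c\ot\beta_{cb}w ,$$
where $\beta_{bb}$ acts on content $\lambda$ by the unit $\prod_a\gamma_{ab}^{\lambda_a}$, and $\theta_{bc}=\xi^{-1}\beta_{cb}$ is defined over $\mcA$ for $b<c$. These operators commute with $H_r$. Since $\beta_r$ is $S_{1,r+1}\cdots S_{r,r+1}$ followed by a cyclic permutation, the $\beta_{cb}$ and $\theta_{bc}$ give, up to signs, the action of the generators $t_{ij}$ and $\tau_{ij}$ of \cite{AGG}.

\begin{definition}
The centralizer $\End_{\mfU_q\mfp_n}(V^{\ot l})$ consists of the weight-preserving endomorphisms that commute with all $\theta_{bc}$. We let $I_n^l$ be the space of weight zero vectors in $V_n^{\ot2l}$ killed by all $\theta_{bc}$, and put $M_n^l=H_{2l}\Cp^{\ot l}\subseteq I_n^l$.
\end{definition}

Over $\C(q)$ this is the centralizer studied in \cite{AGG}. The maps $\Cp$ and $\Ca$ are module homomorphisms \cite[Lemma 5.3]{AGG}. Bending $l$ strands therefore identifies $\psi_{n,l}$ with the map
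\begin{equation}\label{eq:bend}
\Hom_{\mcB}(0,2l)\twoheadrightarrow M_n^l\subseteq I_n^l .
\end{equation}
For the same reason, each $y\in I_n^l$ gives an even or odd module homomorphism $\hat y:V\to V^{\ot(2l-1)}$ with $y=(\hat y\ot1)\Cp$. It satisfies $\hat y(v_a)=\pm y_{a'}$.

For $N\ge n$, let $\pr:V_N^{\ot r}\to V_n^{\ot r}$ kill the monomials containing a letter larger than $2n$. It is $H_r$-linear and maps $M_N^l$ onto $M_n^l$, compatibly with \eqref{eq:bend}. For an $H_r$-module $Z$, put $\Ind Z=H_{r+1}\ot_{H_r}Z$.

\begin{lemma}\label{lem:pi}
For $n,l\ge1$ there is an $H_{2l-1}$-linear map $\pi:I_n^l\to\Ind I_{n-1}^{l-1}$ with the following properties.
\begin{itemize}
\item[(a)] $\pi(h(y\ot\Cp))=h\ot\pr(y)$ for $h\in H_{2l-1}$ and $y\in M_n^{l-1}$.
\item[(b)] If $\pi(y)=0$, then every monomial of $y_{2n}$ has more than one letter of level $n$, and every monomial of $y$ has at least one.
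\end{itemize}
In particular, $\Hom_{\mcB}(0,2l)\cong M_N^l$ for $N\ge l$.
\end{lemma}

\begin{proof}
Let $X\subseteq V^{\ot(2l-1)}$ be spanned by the monomials with $\lambda_{2n-1}=\lambda_{2n}+1$, and let $X'$ be spanned by those among them with $\lambda_{2n}>0$. Both are $H_{2l-1}$-submodules. By \eqref{eq:t}, the rule $h\ot w\mapsto h(w\ot v_{2n-1})$ identifies $\Ind V_{n-1}^{\ot(2l-2)}$ with $X/X'$. Define $\pi(y)=y_{2n}+X'$. For $c\le2n-2$, the operator $\theta_{bc}$ leaves the letters of level $n$ in place and acts on the others as it does for $V_{n-1}$, up to signs. Hence $\pi(y)\in\Ind I_{n-1}^{l-1}$. Part (a) and the first assertion of (b) follow from the definition.

For $b\le2n-2$ we have $\theta_{b,2n-1}v_{2n-1}=v_b$. Applying $\hat y$ gives $y_{b'}=\pm\theta_{b,2n-1}y_{2n}$. No $\mst_i$ decreases the number of letters of level $n$, so $\theta_{b,2n-1}$ decreases it by at most one. This proves (b). Finally, (a) gives $\dim M_N^l\ge(2l-1)\dim M_{N-1}^{l-1}$, so $\dim M_N^l\ge(2l-1)!!$ for $N\ge l$.
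\end{proof}

We recall some facts about $H_r$. The Jucys--Murphy elements
$$L_r=\sum_{j<r}\mst_j\cdots\mst_{r-2}\mst_{r-1}\mst_{r-2}\cdots\mst_j,\qquad 1+\xi L_r=\mst_{r-1}\cdots\mst_1\mst_1\cdots\mst_{r-1},$$
commute with each other, and $L_r$ commutes with $H_{r-1}$. Their eigenvalues have the form $[i]$, where $i\in\Z/e\Z$ is called a \emph{residue}. Every $H_r$-module is a direct sum of \emph{blocks}, indexed by the multiset $\alpha$ of the residues of $L_1,\ldots,L_r$. We write $\alpha_i$ for the multiplicity of $i$ in $\alpha$.

Let $D$ be a simple module in the block $\alpha$. Let $\varphi_i^-(D)$ be the multiplicity of $[i]$ as a root of the minimal polynomial of $L_r$ on $D$. Define $\varphi_i^+(D)$ in the same way, using right multiplication by $L_{r+1}$ on $\Ind D$. By \cite[Proposition 5.20 and \S\S7.1--7.2]{CR},
\begin{equation}\label{eq:crystal}
\varphi_i^+(D)-\varphi_i^-(D)=h_i(\alpha):=\delta_{i\equiv0}+\alpha_{i-1}-2\alpha_i+\alpha_{i+1}.
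\end{equation}

\section{Leading terms and singular vectors}\label{sec:sing}

\begin{lemma}\label{lem:div}
If $c=b+2$, then $\theta_{bc}^{(m)}=\theta_{bc}^m/[m]!$ is defined over $\mcA$.
\end{lemma}

\begin{proof}
By the braid relations, the map
$$w\ot v_a\ot v_x\mapsto\sum_{s,s^*}v_s\ot v_{s^*}\ot\beta_{s^*x}\beta_{sa}w$$
intertwines $\mst$ on the last two factors with $\mst$ on the first two. Put $\gamma=\gamma_{bb}=\gamma_{cc}$ and let $b\le a<x\le c$. Compare coefficients for the input $v_b\ot v_b$, and then for the output $v_c\ot v_c$. The last sum in \eqref{eq:t} does not contribute, because $\{b,b+1,c\}$ contains only one full level. We get
$$\beta_{ab}\beta_{xb}=\gamma\gamma_{ax}\beta_{xb}\beta_{ab},\qquad \beta_{b+1,b}^2=0,\qquad \beta_{ca}\beta_{cx}=\gamma\gamma_{xa}\beta_{cx}\beta_{ca}.$$
On $V^{\ot r}\ot V$ we have $\beta_{cb}=Z_b+Z_{b+1}+Z_c$, where $Z_a(w\ot v)=\beta_{ca}w\ot\beta_{ab}v$. Each $Z_a$ is divisible by $\xi$, and $Z_aZ_x=\gamma^2Z_xZ_a$ for $a<x$, with $\gamma^2=q^{\pm2}$. Moreover $Z_{b+1}^2=0$, and $Z_c^2=0$ because $\theta_{bc}^2$ vanishes on $V$. By the $q$-multinomial theorem, $\beta_{cb}^m/[m]!$ is a combination, with unit coefficients, of the operators $Z_b^iZ_{b+1}^jZ_c^k/[i]!$ with $j,k\le1$ and $i+j+k=m$. The lemma follows by induction on $r$.
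\end{proof}

Order contents lexicographically. The \emph{leading term} $\bar y$ of a nonzero vector $y$ is its component of largest content. Dropping the last sum in \eqref{eq:t} gives an operator $\bar\mst$ that preserves contents, and the dropped terms have smaller content. So $\bar\mst$ defines a second action of $H_r$, which is the associated graded of the first. We put a bar on operators built from $\bar\mst$. Then $\bar\theta_{bc}$ shifts contents by $\ve_b-\ve_c$ and is the leading part of $\theta_{bc}$.

We call $\bar\theta_{bc}^{(m)}$ a \emph{raising operator} if $m=1$, or if $c=b+2$ and $m\ge1$. Formula \eqref{eq:t} and the expansion in the last proof give
\begin{equation}\label{eq:comp}
(\bar\theta_{bc}^{(m)}w)_a=\gamma_{ab}^m\,\bar\theta_{bc}^{(m)}w_a+\delta_{ab}\sum_{b<x\le c}u_x\,\bar\theta_{bc}^{(m-1)}\bar\beta_{cx}w_x ,
\end{equation}
where the $u_x$ are units, equal to $1$ if $m=1$.

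\begin{definition}
A vector of content $\lambda$ is \emph{singular} if it is killed by all $\bar\theta_{bc}$. It is \emph{strongly singular} if it is killed by all raising operators. The \emph{last letter} of $w\ne0$ is the largest $s$ with $w_s\ne0$.
\end{definition}

Both kinds of vectors form submodules for the barred action. Leading terms of vectors in $I_n^l$ are singular. Leading terms of vectors in $M_n^l$ are strongly singular, since $M_n^l$ is spanned by specializations of invariants over $\mcA$. We record two elementary facts.

\begin{itemize}
\item[(F1)] A nonzero $H_r$-submodule of content $\lambda$, with $\lambda_a>0$, contains a vector $w$ with $w_a\neq0$. Indeed, if the coefficient of one monomial vanishes on the submodule, then applying the $\bar\mst_i$ shows the same for all its permutations.
\item[(F2)] If a nonzero singular vector has $\lambda_b=0$, then $\lambda_c=0$ for all $c>b$. Indeed, $\bar\theta_{b,b+1}$ changes one letter $b+1$ into $b$ in all possible ways, with unit coefficients. It is therefore injective when $\lambda_b=0<\lambda_{b+1}$.
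\end{itemize}

Let $\beta'=\bar\mst_r\cdots\bar\mst_1$ and write $\beta'(v_c\ot w)=\sum_{a\le c}\beta'_{ac}w\ot v_a$. The entries with $a<c$ are divisible by $\xi$. The operator $\msf_s=\xi^{-1}\beta'_{s,s+1}$ commutes with the barred action and changes one letter $s$ into $s+1$. More precisely, $\msf_s(w\ot v_x)$ is a unit multiple of $\msf_sw\ot v_x$ if $x\neq s$, and there is an additional multiple of $w\ot v_{s+1}$ if $x=s$.

Put $\rho_a(m)=m$ if $a$ is even and $\rho_a(m)=1-m$ if $a$ is odd. Let $\res\lambda$ be the multiset of the residues $\rho_a(m)$, for all $a$ and $1\le m\le\lambda_a$.

\begin{lemma}\label{lem:res}
Let $w\in V^{\ot r}$ be a nonzero singular vector of content $\lambda$ with last letter $s$.
\begin{itemize}
\item[(a)] We have $\bar L_{r+1}(w\ot v_b)=[(-1)^b\lambda_b]\,w\ot v_b+\sum_{a<b}z_a\ot v_a$, where $z_{b-1}$ is a unit multiple of $\msf_{b-1}w$.
\item[(b)] The element $\Omega_r=\bar L_1+\cdots+\bar L_r$ acts on $w$ by $\omega(\lambda)=\sum_{i\in\res\lambda}[i]$.
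\item[(c)] The vector $w_s$ is singular, and it is strongly singular if $w$ is. For every polynomial $g$ we have $(g(\bar L_r)w)_s=g([\rho_s(\lambda_s)])\,w_s$.
\item[(d)] The vector $w$ lies in the block $\res\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\bar L_{r+1}(w\ot v_b)=\sum_aL_{ab}w\ot v_a$. From $1+\xi\bar L_{r+1}=\beta'\bar\beta_r$ we obtain $\delta_{ab}+\xi L_{ab}=\sum_{c\ge a,b}\beta'_{ac}\bar\beta_{cb}$. On content $\lambda$ we have $\beta'_{bb}\bar\beta_{bb}=\gamma_{bb}^{2\lambda_b}$. Dividing by $\xi$ gives (a), together with
$$L_{bb}=[(-1)^b\lambda_b]+\sum_{c>b}\beta'_{bc}\bar\theta_{bc}.$$

The partial supertrace of $\bar\mst$ over the second factor acts on $v_a$ by $(-1)^a\gamma_{aa}+\xi\sum_{b<a}(-1)^b=q^{-1}$. Therefore
$$\sum_b(-1)^bL_{bb}=q^{-1}\sum_{j=1}^r\bar\mst_j\cdots\bar\mst_{r-1}\bar\mst_{r-1}\cdots\bar\mst_j=q^{-1}(r+\xi\Omega_r).$$
Summing geometric series gives $\sum_b(-1)^b[(-1)^b\lambda_b]=q^{-1}(r+\xi\omega(\lambda))$. So, over $\mcA$ and on content $\lambda$,
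$$\Omega_r=\omega(\lambda)+q\sum_{b<c}(-1)^b(\xi^{-1}\beta'_{bc})\bar\theta_{bc}.$$
This proves (b).

The first assertion of (c) follows from \eqref{eq:comp}. Since $\bar L_r=\Omega_r-\Omega_{r-1}$, part (b) shows that $(\bar L_rw)_a=0$ for $a>s$ and that
$$(\bar L_rw)_s=(\omega(\lambda)-\omega(\lambda-\ve_s))w_s=[\rho_s(\lambda_s)]w_s.$$
Iterating proves (c). For (d), we may assume that $w$ is a joint generalized eigenvector of the $\bar L_j$. Then (c) determines the residue of $\bar L_r$, and induction applied to $w_s$ determines the others.
\end{proof}

Call $\lambda$ \emph{admissible} if $\lambda_s\ge\lambda_{s+2}$ for all $s$, with equality only if $\lambda_s+\lambda_{s+1}\equiv0$.

\begin{lemma}\label{lem:adm}
Let $w\neq0$ be strongly singular of content $\lambda$.
\begin{itemize}
\item[(a)] Every raising operator other than $\bar\theta_{s,s+1}$ kills $\msf_sw$, and $\bar\theta_{s,s+1}\msf_sw$ is a unit multiple of $[\lambda_s+\lambda_{s+1}]w$.
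\item[(b)] The content $\lambda$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z=\bar L_{r+1}(w\ot v_{s+1})$, so that $z_s$ is a unit multiple of $\msf_sw$. By \eqref{eq:comp}, $\bar\theta_{bc}^{(m)}(w\ot v_{s+1})$ is zero unless $m=1$ and $c=s+1$, in which case it is $\bar\beta_{cc}w\ot v_b$. Compute $(\bar\theta_{bc}^{(m)}z)_s$ in two ways: by commuting $\bar\theta_{bc}^{(m)}$ past $\bar L_{r+1}$ and using Lemma \ref{lem:res}(a), and by \eqref{eq:comp}. This gives $\bar\theta_{bc}^{(m)}z_s=0$ for $(b,c)\ne(s,s+1)$, and
$$\gamma_{ss}\bar\theta_{s,s+1}z_s=\big([(-1)^s\lambda_s]-[(-1)^{s+1}\lambda_{s+1}]\big)\bar\beta_{s+1,s+1}w .$$
The difference in parentheses is a unit multiple of $[\lambda_s+\lambda_{s+1}]$.

(b) We claim that a nonzero vector killed by all $\bar\theta_{s,s+2}^{(m)}$ has at least as many letters $s$ as letters $s+2$. By (F1) and \eqref{eq:comp}, we can delete the other letters one at a time. On tensors in the letters $s$ and $s+2$, the operator $\bar\theta_{s,s+2}$ acts on each content as a unit multiple of the Chevalley generator $E$ of $U_{q^{\pm1}}(\mathfrak{sl}_2)$. The claim is then the standard fact that, in a finite-dimensional weight module for the divided power form, a vector killed by all $E^{(m)}$ has nonnegative weight.

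Applied to $w$, the claim gives $\lambda_s\ge\lambda_{s+2}$. In case of equality, applying it to $\msf_sw$ gives $\msf_sw=0$. Then $[\lambda_s+\lambda_{s+1}]=0$ by (a).
\end{proof}

For a sequence $\mu$, put $\tilde\mu=(\mu_1,\mu_1,\mu_2,\mu_2,\ldots)$. The multiset $\res\tilde\mu$ is the union of the intervals $\{1-\mu_p,\ldots,\mu_p\}$, so it is invariant under $i\mapsto1-i$. If $0\ne y\in I_n^l$, then $\bar y$ has content $\tilde\mu$ for some $\mu$ with sum $l$. We call $\mu$ the \emph{shape} of $y$. A partition is \emph{$\kappa$-strict} if all its repeated parts are divisible by $\kappa$. Lemma \ref{lem:adm}(b) has the following consequence.

\begin{corollary}\label{cor:strict}
The shape of a nonzero vector of $M_n^l$ is a $\kappa$-strict partition of $l$.
\end{corollary}

\section{Faithfulness of the tensor representation}\label{sec:inj}

In a $\kappa$-strict partition, the $i$-th smallest part is at least $\min(i,\kappa)$. Thus a $\kappa$-strict partition with more than $n$ parts has size at least $d_n$.

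Let $\mu^{(l)}$ be the lexicographically smallest $\kappa$-strict partition of $l$. Its first part is the smaller of $\kappa$ and the least $b$ with $\binom{b+1}{2}\ge l$, and its remaining parts form $\mu^{(l-\mu_1^{(l)})}$. It follows that $\mu^{(d_n)}$ has $n+1$ parts. It also follows that, for each $l$, there are integers $1\le j\le m\le\kappa$ with these properties:
\begin{itemize}
\item the parts of $\mu^{(l)}$ are the elements of $\{1,\ldots,m\}\setminus\{j\}$, together with some further parts equal to $\kappa$, which can occur only if $m=\kappa$;
\item $\mu^{(l+1)}=\mu^{(l)}+\ve_k$, where $k$ is the first position with $\mu^{(l)}_k=j-1$.
\end{itemize}

\begin{proposition}\label{prop:min}
Let $l<N$. There is a simple $H_{2l}$-submodule $D\subseteq M_N^l$ all of whose nonzero vectors have shape $\mu^{(l)}$. If $\mu^{(l)}_1=\kappa$, it can be chosen so that $\msf_1\bar y=0$ for all nonzero $y\in D$.
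\end{proposition}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Suppose that $D$ is given and that $l+1<N$. Write $\mu=\mu^{(l)}$ and $\mu^+=\mu^{(l+1)}$, and take $j,m,k$ as above. Put $r=2l$, $L=L_{r+1}$, $i=1-j$, and
$$\sigma=\delta_{j\equiv m+1}+\delta_{j\equiv-m}\quad\text{if }j<m,\qquad\quad\sigma=0\quad\text{if }j=m .$$
Let $G_0$ be the polynomial in $L$ that projects onto the generalized $[i]$-eigenspace, and set $G=(L-[i])^\sigma G_0$. We will show that $G(y\ot\Cp)$ has the required leading term for a suitable $y\in D$. The map $y\mapsto\bar y$ is an embedding of $H_r$-modules, so $D$ lies in the block $\res\tilde\mu$.

\emph{Step 1: there is $y\in D$ with $\bar G(\bar y\ot v_{2N})\ne0$.}
A part $b$ of $\mu$ contributes
$$\delta_{i\equiv b+1}+\delta_{i\equiv-b}-\delta_{i\equiv b}-\delta_{i\equiv1-b}$$
to $h_i(\res\tilde\mu)-\delta_{i\equiv 0}$. This vanishes for $b=\kappa$, and it telescopes over $b=1,\ldots,m$. Hence
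$$h_i(\res\tilde\mu)=1+\delta_{j\equiv m+1}+\delta_{j\equiv-m}+\delta_{2j\equiv1}-\delta_{j\equiv0}-\delta_{2j\equiv0}.$$
If $j<\kappa$, the last two terms vanish and $h_i>\sigma$. If $j=\kappa$, then $\sigma=0$ and $h_i=1-\delta_{\kappa\equiv0}$. In the remaining case, $j=\kappa=e$, we have $h_i=0$ and $i\equiv1$, and the last part of $\mu$ is $1$. By (F1) and Lemma \ref{lem:res}(c), $\varphi_1^-(D)\ge1$. In all cases \eqref{eq:crystal} gives $\varphi_i^+(D)>\sigma$, so $G\ot y\ne0$ in $\Ind D$ for some $y$. The letter $2N$ does not occur in $\tilde\mu$, so $h\ot y\mapsto\bar h(\bar y\ot v_{2N})$ is injective on $\Ind D$. This proves Step 1, and we fix such a $y$.

\emph{Step 2: $\bar G(\bar y\ot v_s)=0$ for $s<2k-1$.}
Suppose that a polynomial $g(\bar L)$ kills $\bar y\ot v_a$ for all $a<s$. By \eqref{eq:comp}, $u=g(\bar L)(\bar y\ot v_s)$ is strongly singular. So $u=0$ unless $\tilde\mu+\ve_s$ is admissible. By Lemma \ref{lem:res}(b),
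$$\bar Lu=(\Omega_{r+1}-\Omega_r)u=[\rho_s(\tilde\mu_s+1)]u .$$
Start with $g(\bar L)=\bar G_0$ and let $s$ increase. A new factor $\bar L-[i]$ is needed only when $\tilde\mu+\ve_s$ is admissible and $\rho_s(\tilde\mu_s+1)\equiv i$. We check that at most $\sigma$ factors are needed. We may assume $k\ge2$, so that $\mu_1=m$.

For $s=1$ and $s=2$ the residues are $-m$ and $m+1$. If $j<m$, these account for the $\sigma$ factors. If $j=m$, then $m=\kappa$ and $-m\not\equiv i$. Moreover $\msf_1\bar y=0$ in this case, so $\bar y\ot v_2$ is an eigenvector of $\bar L$ with residue $\kappa\not\equiv i$, by Lemma \ref{lem:res}(a). It is therefore killed by $\bar G_0$.

Now let $s$ have level $p$ with $2\le p<k$, and put $b=\mu_p$. If $b=\kappa$, then $\tilde\mu+\ve_s$ is not admissible. Otherwise $j<b<\kappa$ and $\mu_{p-1}=b+1$. For odd $s$ the residue is $-b$. For even $s$, admissibility requires $2b+1\equiv0$, so the residue $b+1$ is again $-b$. As $-b\not\equiv1-j$, no further factor is needed.

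\emph{Step 3: $y^+=G(y\ot\Cp)$ has shape $\mu^+$.}
We have $y^+_{s'}=G(y\ot v_s)$. The contents occurring in this vector are at most $\tilde\mu+\ve_s$, and its component of that content is $\bar G(\bar y\ot v_s)$. So $y^+\neq0$ by Step 1. Let $\nu$ be the shape of $y^+$ and let $w$ be its leading term. By Corollary \ref{cor:strict}, $\nu\ge\mu^+$. If $s$ has level $p$ and $\eta=\nu-\ve_p$, then $w_{s'}$ has content $\tilde\eta+\ve_s$. Hence
\begin{equation}\label{eq:lead}
w_{s'}=0\ \text{ if }\eta>\mu,\qquad\quad w_{s'}=\bar G(\bar y\ot v_s)\ \text{ if }\eta=\mu .
\end{equation}
Note also that $w$ lies in the $H_{r+1}$-block $\res\tilde\mu\sqcup\{i\}$.

Suppose that $\nu>\mu^+$, and let $s'$ be the last letter of $w$. Then $\eta\le\mu$ and $\eta+\ve_p>\mu+\ve_k$, so $p<k$. Step 2 and \eqref{eq:lead} now give $\eta<\mu$. Thus $\eta$ is not a $\kappa$-strict partition, and it can fail to be one only at the positions $p,p+1$. On the other hand, $w_{s'}$ is strongly singular, so $\tilde\eta+\ve_s$ is admissible. This forces $\eta_p=\eta_{p+1}=b$ with $\kappa\nmid b$, and then forces $s$ to be even and $2b+1\equiv0$.

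By Lemma \ref{lem:res}(d), $\res\tilde\eta\sqcup\{b+1\}=\res\tilde\mu\sqcup\{i\}$. The left side is invariant under $x\mapsto1-x$. Hence $i$ is the unique fixed residue, and $j\equiv i\equiv b+1$. In particular $1<j<e=\kappa$. Since $\eta<\mu<\eta+\ve_p$, we have $\mu_p\in\{b,b+1\}$, so $\mu_p\equiv j-1$ or $\mu_p\equiv j$. This contradicts $1<j<\mu_p\le e$. Therefore $\nu=\mu^+$.

\emph{Step 4: if $\mu_1^+=\kappa$, then $\msf_1w=0$.}
Suppose that $u=\msf_1w\neq0$. Since $2\kappa\equiv0$, Lemma \ref{lem:adm}(a) shows that $u$ is strongly singular. Its content is
$$\lambda=(\kappa-1,\kappa+1,\mu^+_2,\mu^+_2,\ldots),$$
so $\mu_2^+<\kappa$. Like $w$, the vector $u$ lies in the $H_{r+2}$-block $\res\tilde\mu\sqcup\{i,j\}$ and in the $H_{r+1}$-block $\res\tilde\mu\sqcup\{i\}$. By Lemma \ref{lem:res}(c), its last letter $x$ satisfies $\rho_x(\lambda_x)\equiv j$, and $\lambda-\ve_x$ is admissible.

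If $k=1$, then $j=\kappa$, and \eqref{eq:lead} gives $x\le2$. For $x=2$ the residue is $\kappa+1$. For $x=1$, which requires $\kappa\ge2$, it is $2-\kappa$. Neither is congruent to $\kappa$.

If $k\ge2$, then $\mu^+$ begins with $\kappa,\kappa-1,\ldots,j$, and $\msf_1\bar y=0$. By \eqref{eq:lead}, $x$ has level $p<k$. If $p=1$, then $\lambda-\ve_x$ begins with $(\kappa-2,\kappa+1,\kappa-1)$ or $(\kappa-1,\kappa,\kappa-1)$, and is not admissible. If $p\ge2$, put $b=\mu_p$, so that $j<b<\kappa$ and $\mu^+_{p+1}=b-1$. For even $x$ the residue is $b$. For odd $x$, admissibility requires $2b\equiv1$, so the residue $1-b$ is again $b$. As $b\not\equiv j$, we have a contradiction.

Finally, take a simple submodule of $H_{r+2}y^+$. Its nonzero vectors have shape at most $\mu^+$, hence equal to $\mu^+$. Their leading terms lie in the submodule generated by $w$, so they are killed by $\msf_1$ when $\mu_1^+=\kappa$.
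\end{proof}

\begin{theorem}\label{thm:inj}
The algebra $\mfB_{q,l}$ acts faithfully on $\kk(n|n)^{\ot l}$ if and only if
$$l<d_n=\sum_{i=1}^{n+1}\min(i,\kappa).$$
\end{theorem}

\begin{proof}
Take $N>l,n$. By \eqref{eq:bend} and Lemma \ref{lem:pi}, the action is faithful if and only if $\pr:M_N^l\to M_n^l$ is injective. If $l<d_n$, the shape of a nonzero $y\in M_N^l$ has at most $n$ parts, by Corollary \ref{cor:strict}. So the leading term of $y$ survives in $\pr(y)$.

Proposition \ref{prop:min} provides $y\in M_N^{d_n}$ of shape $\mu^{(d_n)}$. If $\pr(y)$ were nonzero, its shape would be a $\kappa$-strict partition of $d_n$ that is at most $\mu^{(d_n)}$, hence equal to it. This is impossible, because $\mu^{(d_n)}$ has $n+1$ parts. Thus $y\ot\Cp^{\ot(l-d_n)}$ is a nonzero vector in the kernel for every $l\ge d_n$.
\end{proof}

\section{The centralizer of $\mfU_q\mfp_n$}\label{sec:surj}

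\begin{lemma}\label{lem:JM}
For $l\ge1$ we have $(L_{2l}-q)I_n^l\subseteq H_{2l}(I_n^{l-1}\ot\Cp)$.
\end{lemma}

\begin{proof}
Put $r=2l-1$ and define
$$\tilde\beta_r=(\Ca\ot1^{\ot(r+1)})(1\ot\beta_r\ot1)(1^{\ot(r+1)}\ot\Cp).$$
Explicitly, $\tilde\beta_r(v_a\ot w)=(-1)^{|w|}\sum_b\beta_{a'b}w\ot v_{b'}$. It follows that $\tilde\beta_r=\tilde\mst_r\cdots\tilde\mst_1$, where $\tilde\mst=\tilde\beta_1$. By \eqref{eq:t},
$$\tilde\mst(v_a\ot v_x)=(-1)^x\gamma_{xa'}v_x\ot v_a+\delta_{a>x,x'}\,\xi\,v_a\ot v_x+\delta_{x,a'}(-1)^x\xi\sum_{b<x}v_b\ot v_{b'} .$$
Comparison with \eqref{eq:t} shows that $\tilde\mst=\mst-\xi\msc$.

Since $\xi$ may vanish in $\kk$, we work over $R=\kk[\mathbf q^{\pm1}]/((\mathbf q-q)(\mathbf q-\mathbf q^{-1}))$, with $\mathbf q$ in place of $q$. In $R$, the annihilator of $\xi$ is $(\mathbf q-q)R$. Let $y\in I_n^l$ and extend $\hat y$ linearly to $R$. It preserves weights and intertwines the actions of the $\tau_{ij}$ modulo $\mathbf q-q$. So it intertwines the actions of the $t_{ij}$ exactly. Thus
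$$\beta_r(\hat y\ot1)=(1\ot\hat y)\mst,\qquad\text{and hence}\qquad\tilde\beta_r(1\ot\hat y)=(\hat y\ot1)\tilde\mst .$$
Since $\msc\Cp=0$, we obtain $\tilde\beta_r\beta_ry=(\hat y\ot1)\tilde\mst\mst\Cp=\mathbf q^2y$. Expand $\tilde\beta_r$ using $\tilde\mst=\mst-\xi\msc$, subtract $y$, and cancel $\xi$. Over $\kk$, this gives
$$(L_{2l}-q)y=\sum_{j=1}^r\mst_r\cdots\mst_{j+1}\,\msc_j\,\tilde\mst_{j-1}\cdots\tilde\mst_1\beta_ry .$$
Now $\msc_j$ sends a vector of $I_n^l$ to a vector of $I_n^{l-1}$ with a cup inserted. The relation $\mst_1\mst_2(\Cp\ot1)=1\ot\Cp$ moves this cup to the right end.
\end{proof}

By Lemma \ref{lem:res}(d), every block $\alpha$ of $I_n^l$ has the form $\res\tilde\mu$ with $\mu\in\Z_{\ge0}^n$. In particular $\alpha_i=\alpha_{1-i}$.

\begin{proposition}\label{prop:block}
The modules $I_n^l$ and $M_n^l$ have the same component in every block $\alpha$ with $\alpha_0\le n$.
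\end{proposition}

\begin{proof}
We use induction on $l$, for all $n\ge0$ at once. We may assume $n,l\ge1$. Let $y\in I_n^l$ lie in the block $\alpha$ and be a generalized eigenvector of $L_{2l}$ with residue $i$.

Suppose that $i\not\equiv1$. As $[1]=q$, Lemma \ref{lem:JM} gives $y\in H_{2l}(I_n^{l-1}\ot\Cp)$. Only the blocks of $I_n^{l-1}$ contained in $\alpha$ can contribute, so $y\in M_n^l$ by induction.

Suppose that $i\equiv1$. Then $y$ lies in the $H_{2l-1}$-block $\alpha^-=\alpha\setminus\{1\}$. A block $\alpha'\subseteq\alpha^-$ of $I_{n-1}^{l-1}$ has $\alpha'_0=\alpha'_1\le n-1$. By induction, $\pi(y)\in\Ind M_{n-1}^{l-1}$. By Lemma \ref{lem:pi}(a), we can subtract from $y$ a vector of $M_n^l$ in the $H_{2l-1}$-block $\alpha^-$ and obtain a vector $z$ with $\pi(z)=0$. We show that $z=0$.

Otherwise, let $z$ have shape $\mu$, and let $w=\bar z$ have last letter $s$, of level $p$. By Lemma \ref{lem:res}, $\res\tilde\mu=\alpha^-\sqcup\{\rho_s(\mu_p)\}$. Comparing the multiplicities of $0$ and $1$ gives $\rho_s(\mu_p)\equiv1$ and $\res\tilde\mu=\alpha$. By Lemma \ref{lem:pi}(b) and (F2), all $n$ entries of $\mu$ are positive. Each of them contributes at least $1$ to $\alpha_0$, and an entry that is at least $e$ contributes at least $2$. As $\alpha_0\le n$, all entries are smaller than $e$. Hence $s$ is even and $\mu_p=1$. The singular vector $w_s$ then has no letter $s$, so $s=2n$ by (F2). Thus $z_{2n}$ has a monomial with exactly one letter of level $n$, contrary to Lemma \ref{lem:pi}(b).
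\end{proof}

\begin{theorem}\label{thm:surj}
The map $\psi_{n,l}$ is surjective if $2l<\sum_{i=1}^{n+1}\min(2i,e)$. If $e=\infty$, it is surjective for all $l$.
\end{theorem}

\begin{proof}
If $e=\infty$, every block of $I_n^l$ has $\alpha_0\le n$, and Proposition \ref{prop:block} applies. Let $e<\infty$, and suppose that $l$ is the least degree with $I_n^l\ne M_n^l$. Let $D$ be a simple submodule of $I_n^l/M_n^l$, lying in the block $\alpha$. By Proposition \ref{prop:block}, $\alpha_0=\alpha_1\ge n+1$. By Lemma \ref{lem:JM} and the minimality of $l$, the element $L_{2l}$ acts on $D$ as $[1]$. So \eqref{eq:crystal} gives $h_i(\alpha)\ge0$ for $i\not\equiv1$.

Put $\Delta_i=\alpha_i-\alpha_{i+1}$. Then $h_0=1-\Delta_1$, and $h_i=\Delta_{i-1}-\Delta_i$ for $i\not\equiv0$. Hence $1\ge\Delta_1\ge\cdots\ge\Delta_{e-1}$. Using $\alpha_i=\alpha_{e+1-i}$, we get
$$\alpha_i\ge n+2-\min(i,e+1-i)\qquad(1\le i\le e).$$
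Therefore
$$2l=\sum_{i=1}^e\alpha_i\ \ge\ \sum_{p=1}^{n+1}\#\{1\le i\le e:\min(i,e+1-i)\le p\}=\sum_{p=1}^{n+1}\min(2p,e).\qedhere$$
\end{proof}

\begin{corollary}\label{cor:iso}
Let $n,l\geq 1$.
\begin{itemize}
\item[(a)] If $e$ is even or $e>2n$, then $\psi_{n,l}$ is an isomorphism if and only if $l<d_n$.
\item[(b)] If $\kappa\le n$ and $l\ge d_n$, then $\psi_{n,l}$ is neither injective nor surjective.
\end{itemize}
In particular, if $e$ is even and $e\le2n$, then injectivity, surjectivity and the inequality $l<d_n$ are equivalent.
\end{corollary}

\begin{proof}
In case (a), the sum in Theorem \ref{thm:surj} is $2d_n$, except that it is $2d_n-1$ when $e=2n+1$. So Theorems \ref{thm:inj} and \ref{thm:surj} give (a).

In case (b), we have $d_n<\binom{n+2}{2}$. Let $l=d_n$. Theorem \ref{thm:inj} for the field $\mathbb Q(q)$ shows that $I_n^l$ has dimension at least $(2l-1)!!$ over that field. As $I_n^l$ is defined by linear equations over $\mcA$, its dimension over $\kk$ is no smaller. But $\dim M_n^l<(2l-1)!!$ over $\kk$, again by Theorem \ref{thm:inj}. Thus $I_n^l\ne M_n^l$.

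The failure persists in higher degrees. Indeed, capping the strands $2l$ and $2l+1$ sends $y\ot\Cp$ to $\pm y$, and it sends $M_n^{l+1}$ into $M_n^l$ by Theorem \ref{thm:basis}.
\end{proof}

\begin{remark}
These results also hold for any larger integral form of $\mfU_q\mfp_n$ that preserves the $\mcA$-span of the monomials, such as a form with divided powers. Its centralizer lies between the image of $\mfB_{q,l}$ and the centralizer used here, and the proof of Corollary \ref{cor:iso}(b) is unchanged.
\end{remark}

The $q$-Schur superalgebra of type $P$ is $S_q(\mfp_n,l)=\End_{\mfB_{q,l}}(V^{\ot l})$. It contains the weight projections and the $\theta_{bc}$, so its own centralizer equals the image of $\mfB_{q,l}$ whenever $\psi_{n,l}$ is surjective. Consequently, if $e$ is even or $e>2n$, the map $\mfB_{q,l}\to\End_{S_q(\mfp_n,l)}(V^{\ot l})$ considered at the end of \cite{AGG} is an isomorphism exactly when $l<d_n$.

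We expect Corollary \ref{cor:iso}(a) to hold for odd $e\le2n$ as well. What we have not proved is surjectivity, for such $e$, in the degrees $\frac12\sum_{i=1}^{n+1}\min(2i,e)\le l<d_n$.

\end{document}
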